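\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\begin{document}
\title[Curves on $K$-trivial threefolds]{Curves on $K$-trivial threefolds:\\
the gradient scheme theorem by a residue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clemens proved that, near a smooth curve, the relative Hilbert scheme of a
family of $K$-trivial threefolds is the relative gradient scheme of a
holomorphic function on a polydisk, and that the remaining derivatives of this
function give the Abel-Jacobi map. We give a short proof. A shear in one
coordinate chart makes the curve unobstructed, and the Hilbert scheme is cut
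out by the shear parameters. A residue computation shows that these parameters
are exactly the partial derivatives of a chain integral of the holomorphic
$3$-form.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}

Let $Y_0$ be a smooth curve with normal bundle $N$ in a threefold with trivial
canonical bundle. Its obstruction space $H^1(N)$ is Serre dual to its space
$H^0(N)$ of first-order deformations. So the Hilbert scheme is locally given by
as many equations as unknowns. The main theorem of Clemens \cite{C} says that
the equations can be taken to be the partial derivatives of one function, also
when the threefold varies, and that the same function determines the
Abel-Jacobi map. We reprove this theorem (Properties 1 and 2 and Theorems 5.1
and 6.1 in the arXiv version of \cite{C}) under the original hypotheses and
with nilpotents included. The companion results of \cite{C} on vector bundles
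and Noether-Lefschetz loci are not revisited.

\subsection{The setting}

Let $X_0$ be a compact K\"ahler threefold with trivial canonical bundle. Let
$X\to X'$ be its versal deformation, so that $X'$ is a polydisk, with
coordinates $t=(t_j)$, and the Kodaira-Spencer map is an isomorphism. Let
$Y_0\subseteq X_0$ be a smooth connected curve with normal bundle $N$, and put
\[
m=h^0(N).
\]
As in \cite{C}, we are given a family $L/X'$ of smooth curves in $X/X'$ with
$L_0\cap Y_0=\emptyset$, a number $r\in\mathbb{Q}$, and a rational $3$-chain
$\Gamma_0$ with
\[
\partial\Gamma_0=Y_0-rL_0 .
\]

Hilbert schemes are understood analytically. By the theorem of Douady and
Pourcin \cite{D,Po}, if $W\to B$ is a morphism of Hausdorff complex spaces,
then the functor which assigns to $T\to B$ the set of closed subspaces of
$W\times_BT$ proper and flat over $T$ is represented by a complex space, the
relative Hilbert scheme of $W/B$. We write $Y'$ for a neighborhood of $\{Y_0\}$
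in the relative Hilbert scheme of $X/X'$, and $Y/Y'$ for the universal curve.
Parameter spaces are shrunk around their base points whenever necessary.

\subsection{Choice of a $3$-form}

Fix a nowhere vanishing relative holomorphic $3$-form $\eta$ on $X/X'$. The
manifold of pairs consisting of a fiber and a non-zero holomorphic $3$-form on
it is then $\tilde X'=X'\times\C^*$. If $q$ is the coordinate on $\C^*$, its
tautological $3$-form is
\[
\tau=q\eta .
\]
A tilde will always indicate the product with $\C^*$. Following Donagi and
Markman \cite{DM}, we use the Gauss-Manin connection to identify
\begin{equation}\label{DMiso}
T_{\tilde X'}\cong F^2H^3(\tilde X/\tilde X'),\qquad
\zeta\mapsto\nabla_\zeta\tau .
\end{equation}
(This says that $\eta$ and the $\nabla_{\partial/\partial t_j}\eta$ frame
$F^2H^3$, which holds because contraction with $\eta$ identifies $H^1(T_{X_0})$
with $H^1(\Omega^2_{X_0})$.) Thus $(F^2H^3)^\vee$ is the cotangent bundle of
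$\tilde X'$. It carries the canonical one-form $\Theta$ and the symplectic form
$d\Theta$.

\subsection{The potential function $\Phi$}

We will embed $Y'$ in a polydisk $U'$, smooth over $X'$ with fibers of
dimension $m$, and define a holomorphic function $\Phi$ on $\tilde U'$ with the
following two properties.

\begin{description}
\item[Property 1] The relative differential $d_{\tilde U'/\tilde X'}\Phi$ has
$\tilde Y'$ as its scheme of zeros.

\item[Property 2] Along the scheme $\tilde Y'$, where $d\Phi$ takes values in
the pull-back of $\Omega^1_{\tilde X'}$, it corresponds under \eqref{DMiso} to
the normal function
\[
\int_{rL}^{Y}:\tilde Y'\to\bigl(F^2H^3(\tilde X/\tilde X')\bigr)^\vee .
\]
\end{description}

The idea is to let the curve jump across a small circle. The allowed jumps are
the linear combinations $\sum v_i\psi_i$ of $m$ principal parts which represent
a basis of $H^1(N)$. Curves with such a jump are unobstructed. Their moduli
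space is $U'$, and $Y'$ is by construction the subscheme $v=0$. Certain
residues $p_1,\dots,p_m$ are fiber coordinates on $U'$, and the integral $\Phi$
of $\tau$ over a bounding chain satisfies
\[
\frac{\partial\Phi}{\partial p_i}=q\,v_i .
\]

\subsection{Earlier work}

The chain integral, as a function on an infinite-dimensional space of real
surfaces, is due to Witten \cite{W}; see also \cite{DT}. That normal functions
are isotropic is a theorem of Donagi and Markman \cite{DM}. Katz \cite{K} found
a finite-dimensional potential for a class of rational curves. He used the
construction of Namba \cite{N}, in which the obstruction map measures the
failure of local curves to glue. The $v_i$ play the same role here. Critical
charts for sheaves on projective Calabi-Yau threefolds were later obtained by
gauge theory \cite{JS} and by derived symplectic geometry \cite{BBJ}.

Regluing a neighborhood of a curve so as to make the curve unobstructed is a
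device of Pardon \cite{Pa}, akin to the classical Schiffer variation. Karpov
and Thimm \cite[\S4.2]{KT} give a version which preserves the Calabi-Yau
condition. Section \ref{shear} is an explicit instance of this device. The
reduction of the chain integral to a radial integral in Section \ref{potential}
resembles a computation of Aganagic and Vafa \cite{AV} for non-compact curves.
What we add is the observation that, for a shear by principal parts, the
regluing parameters are themselves the gradient.

The proof in \cite{C} rests on the first paper of that series. It takes from
there a transversely holomorphic trivialization adapted to the possibly
non-reduced family $Y/Y'$, the convergence of the associated Kuranishi data,
and the description of the Hodge filtration and of the obstruction class by
these data. It then compares the gradient ideal with the ideal of $Y'$ by
Nakayama's lemma. None of these steps occurs below. Besides the existence of
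Hilbert schemes, which is needed to state the theorem, we use the cohomology of
vector bundles on Riemann surfaces and the calculus of differential forms.
Hodge theory enters only in \eqref{DMiso} and in the definition of the normal
function.

\section{The sheared family $W$}\label{shear}

\subsection{Coordinates and principal parts}

Near a point of $Y_0$ choose coordinates $(z,w,t)$ on $X$, with $w=(w_1,w_2)$,
in which $Y_0$ is given by $w=0$, $t=0$. If
$\eta=h\,dz\wedge dw_1\wedge dw_2$, replace $z$ by $\int_0^zh\,dz$. Then
\[
\eta=dz\wedge dw_1\wedge dw_2 .
\]
We take the chart to be $\{|z|<3\rho,\ |w|<3\rho\}\times X'$, with $\rho$ so
small that it misses $L$. In the chart, sections of $N$ are $\C^2$-valued
functions of $z$, and the adjunction isomorphism
$\bigwedge^2N\cong\omega_{Y_0}$ is $\nu\wedge\nu'\mapsto\det(\nu,\nu')\,dz$.

Cover $Y_0$ by the two open Riemann surfaces
\[
D_\inn=\{|z|<2\rho\},\qquad D_\out=Y_0-\{|z|\le\rho\}.
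\]
They are Stein and meet in an annulus. A principal part
$\psi\in z^{-1}\C[z^{-1}]^{\oplus2}$ is a section of $N$ on this annulus, and
so has a \v Cech class $[\psi]\in H^1(N)$. Up to a non-zero constant, Serre
duality identifies $[\psi]$ with the functional
\[
H^0(N)\to\C,\qquad \nu\mapsto\oint\det(\nu,\psi)\,dz ,
\]
the integral being taken over a circle about $z=0$. Every Taylor coefficient of
$\nu$ is such a functional. Since $Y_0$ is connected, these functionals span
$H^0(N)^\vee$. Choose $\psi_1,\dots,\psi_m$ giving a basis, and write
$\psi_v=\sum v_i\psi_i$. We then have isomorphisms
\begin{align}
\C^m&\to H^1(N), & v&\mapsto[\psi_v], \label{H1}\\
H^0(N)&\to\C^m, & \nu&\mapsto\Bigl(\oint\det(\nu,\psi_i)\,dz\Bigr)_i .
\label{H0}
\end{align}
Also, $\det(\psi_i,\psi_k)$ involves only the powers $z^{-2},z^{-3},\dots$, so
\begin{equation}\label{isotropic}
\oint\det(\psi_i,\psi_k)\,dz=0 .
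\end{equation}

\subsection{Definition of $W$}

Let $\chi$ be a $C^\infty$ function of $|z|$ which is $0$ near $z=0$ and $1$
for $|z|\ge\rho$. Let $V\subseteq\C^m$ be a polydisk so small that
$|\chi\psi_v|<\rho$ for $v\in V$. Put
\[
K=\{|z|\le\rho,\ |w|\le2\rho\}\times X',\qquad y=w-\chi\psi_v(z).
\]
The set $K$ is closed in $X$. Let $W\subseteq X\times V$ be the union of the
open sets
\[
W_\out=(X-K)\times V,\qquad W_\inn=\{|z|<2\rho,\ |y|<\rho\}.
\]
We keep the given complex structure on $W_\out$, but on $W_\inn$ we declare
$(z,y,t,v)$ to be holomorphic coordinates. Since $|w|<2\rho$ on $W_\inn$, the
overlap is the part of $W_\inn$ where $|z|>\rho$. There the transition is the
holomorphic shear
\[
w=y+\psi_v(z).
\]
So $W$ is a complex manifold, smooth over $X'\times V$. Its part over $v=0$ is
an open neighborhood of $Y_0$ in $X$, with the original complex structure.

\subsection{The polydisk $U'$}

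Let $U'$ be a neighborhood of $0=\{Y_0\}$ in the relative Hilbert scheme of
$W/(X'\times V)$, and let $Z/U'$ be the universal family, a family of smooth
curves. The $t_j$ and $v_i$ are functions on $U'$. By the universal property,
\begin{equation}\label{ideal}
Y'=\{v_1=\dots=v_m=0\}\subseteq U'
\end{equation}
as schemes, and $Z$ restricts to $Y$ over $Y'$. Over a neighborhood of the disk
$|z|\le\rho$, the part of $Z_u$ in $W_\inn$ is a holomorphic graph $y=g(z,u)$.
Define holomorphic functions on $U'$ by
\[
p_i(u)=\oint\det\bigl(g(z,u),\psi_i(z)\bigr)\,dz .
\]

\begin{proposition}\label{smooth}
The map $(p,t):U'\to\C^m\times X'$ is an isomorphism near $0$.
\end{proposition}

\begin{proof}
It is enough to show that the map of germs is bijective on points with values
in any local Artin $\C$-algebra $A$, since it is then an isomorphism on
completed local rings. We use induction on the length of $A$. Take
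$\epsilon\ne0$ in $\mathfrak m_A$ with $\epsilon\mathfrak m_A=0$. Given an
$A/(\epsilon)$-point of $U'$, together with lifts to $A$ of its coordinates $p$
and $t$, we must show that the point has exactly one lift with these
coordinates.

Choose any lift of $v$. The curve is locally a graph, so it lifts locally, and
its local lifts form a torsor under $N$. Since $H^1(D_\inn,N)$ and
$H^1(D_\out,N)$ vanish, it has a lift in $W_\inn$ and a lift in $W_\out$. Each
of these two manifolds is a product with $V$, so the same lifts serve for every
lift of $v$. Over the annulus they are graphs $y=g_\inn(z)$ and $w=g_\out(z)$,
with
\[
g_\out-g_\inn-\psi_v=\epsilon\kappa,\qquad
\kappa\in H^0(D_\inn\cap D_\out,N),
\]
and they glue if and only if $\kappa=0$.

All other choices are obtained by changing the two lifts by sections
$\nu_\inn$, $\nu_\out$ of $N$, and changing $v$ by $\epsilon c$ with
$c\in\C^m$. This adds $\nu_\out-\nu_\inn-\psi_c$ to $\kappa$. By \eqref{H1}
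there is exactly one $c$ for which $\kappa$ can be made zero. The remaining
freedom is a global section $\nu\in H^0(N)$, which adds
$\epsilon\oint\det(\nu,\psi_i)\,dz$ to $p_i$. By \eqref{H0} exactly one $\nu$
gives the prescribed $p$.
\end{proof}

From now on $U'$ is a polydisk with coordinates $u=(p,t)$. Nothing is lost by
using this particular polydisk. Suppose that $Y'$ is embedded over $X'$ in
another polydisk $U''$, smooth over $X'$ with fibers of dimension $m$. The
tangent space to its central fiber must be $H^0(N)$. Extend the functions
$p_i|_{Y'}$ to $U''$. By \eqref{H0}, $(p,t):U''\to U'$ is a local isomorphism
over $X'$, and it is the identity on $Y'$.

\section{Hodge theory in terms of the surfaces $Z_u$}

Since $W\subseteq X\times V$, each $Z_u$ is a closed oriented $C^\infty$
surface in $X_t$, where $t=t(u)$. Outside $K$ it is a holomorphic curve in
$X_t$. Inside $K$ it is the graph
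\begin{equation}\label{graph}
w=G(z,u):=g(z,u)+\chi\,\psi_{v(u)}(z),\qquad|z|\le\rho .
\end{equation}
By Ehresmann's theorem for a manifold with a submanifold, there is a $C^\infty$
family of diffeomorphisms $F_u:X_0\to X_{t}$, with $F_0$ the identity, carrying
$Y_0$ to $Z_u$ and $L_0$ to $L_t$. Any such family will do. Put
$\Gamma_u=F_u(\Gamma_0)$, so that
\[
\partial\Gamma_u=Z_u-rL_t .
\]

\subsection{The holomorphic $3$-form and its derivatives}

Lift $\eta$ locally to holomorphic $3$-forms on the total space $X$, and patch
the lifts by a partition of unity. We get a $C^\infty$ form $\hat\eta$ of type
$(3,0)$, which we may take to be $dz\wedge dw_1\wedge dw_2$ on $K$. Locally
$\hat\eta$ is the sum of a holomorphic lift and a form
$\sum dt_j\wedge\beta_j$ with $\beta_j$ of type $(2,0)$. Every holomorphic
$4$-form lies in the ideal of the $dt_j$. Hence, first locally and then by a
partition of unity globally,
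\[
d\hat\eta=\sum\nolimits_jdt_j\wedge\alpha_j,\qquad
\alpha_j\text{ of type }(3,0)+(2,1).
\]
Let $\delta$ denote differentiation along a real tangent vector to $U'$ at $u$,
and let $\xi=\delta F_u$ be the corresponding velocity field along $X_t$.
Cartan's formula reads
\begin{equation}\label{cartan}
\delta(F_u^*\eta)=\sum\nolimits_j(\delta t_j)\,F_u^*\alpha_j
+d\,F_u^*(\iota_\xi\hat\eta).
\end{equation}
In particular $\alpha_j|_{X_t}$ is closed and represents
$\nabla_{\partial/\partial t_j}\eta$.

\subsection{Abel-Jacobi map}\label{AJ}

At a point $u$ of $Y'$ the normal function is the functional
$[\alpha]\mapsto\int_{\Gamma_u}\alpha$, where $\alpha$ is closed of type
$(3,0)+(2,1)$. To define it on the scheme $Y'$ one extends $Y/Y'$ to a family
of real surfaces over $U'$, integrates, and restricts the result to $Y'$; see
\cite[\S\S3--4]{C}. We check that the choice of extension is immaterial. This
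is needed only for Property 2, and only when $Y'$ is not reduced.

Call a $C^\infty$ function on a manifold over $U'$ \emph{negligible} if, for
every $k$, it lies locally along $u=0$ in the ideal generated by the $v_i$, the
$\bar v_i$, and the monomials of degree $k$ in $u,\bar u$. This property is
preserved by differentiation along the fibers and by integration over compact
fibers. A negligible holomorphic germ on $U'$ lies in the ideal \eqref{ideal}
of $Y'$: set $\bar u=0$ in Taylor series and apply Krull's intersection
theorem.

Call a $C^\infty$ family of surfaces $S\subseteq X\times_{X'}U'$ with $S_0=Y_0$
an \emph{extension} of $Y$ if the local holomorphic equations of $Y$ are
negligible on $S$. The family used in \cite{C} is an extension, because it is
swept out by holomorphic sections over $U'$ which map $Y'$ into $Y$. Our family
$Z$ is also one. Indeed, outside $K$ it is holomorphic and restricts to $Y$
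over $Y'$, while inside $K$ the equations of $Y$ are $v$ and $w-g$, and
$w-g=\chi\psi_v$ on $Z$.

\begin{lemma}\label{independent}
Let $S$ be an extension of $Y$, and let $\alpha_u$ be a $C^\infty$ family of
closed forms of type $(3,0)+(2,1)$ on the fibers $X_{t(u)}$. Up to a negligible
function, the integral $\int_{rL_t}^{S_u}\alpha_u$, taken over chains deforming
$\Gamma_0$, depends only on the classes $[\alpha_u]$.
\end{lemma}

\begin{proof}
Since $Y$ is smooth over $Y'$, there are local holomorphic coordinates
$(x,e_1,e_2,u)$ on $X\times_{X'}U'$ in which $Y$ is given by $e=0$, $v=0$. Then
$S$ is a graph $e=E(x,u)$ with $E$ negligible.

A function vanishing on $S$ is locally a combination of the $e_i-E_i$ and their
conjugates, so it is negligible on any other extension $S'$. Thus, in a
fiberwise tubular neighborhood of $S$, the family $S'$ is the graph of a
negligible normal field $n$. Replacing $S$ by $S'$ adds the integral of
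$\alpha_u$ over the cylinder $\{\lambda n:0\le\lambda\le1\}$. The integrand is
a contraction with $n$, so this integral is negligible.

Next suppose that $[\alpha_u]=0$ for all $u$. By Hodge theory
$\alpha_u=d\beta_u$, where $\beta_u$ is the $(2,0)$-form of least norm with
$\bar\partial\beta_u=\alpha_u^{2,1}$. It is $C^\infty$ in $u$ because the Hodge
numbers are constant. By Stokes' theorem our integral is $\int_{S_u}\beta_u$.
Each term of a $(2,0)$-form contains some $de_i$, which restricts to $dE_i$ on
$S_u$. So this integral is negligible too.
\end{proof}

The normal function on the scheme $Y'$ may therefore be computed with $Z$ and
the forms $\eta$, $\alpha_j$. Its values on the frame $\eta$,
$\nabla_{\partial/\partial t_j}\eta$ of $F^2H^3$ are the restrictions to $Y'$
of
\begin{equation}\label{periods}
a(u)=\int_{\Gamma_u}\eta,\qquad b_j(u)=\int_{\Gamma_u}\alpha_j .
\end{equation}

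\section{The potential function $\Phi$}\label{potential}

\subsection{The residue computation}

\begin{proposition}\label{key}
On $U'$ we have
\[
da=\sum\nolimits_iv_i\,dp_i+\sum\nolimits_jb_j\,dt_j .
\]
In particular $a$ and the $b_j$ are holomorphic.
\end{proposition}

\begin{proof}
Integrating \eqref{cartan} over $\Gamma_0$ gives
\[
\delta a=\sum\nolimits_jb_j\,\delta t_j+\int_{Z_u-rL_t}\iota_\xi\hat\eta .
\]
The form $\iota_\xi\hat\eta$ has type $(2,0)$, so it vanishes on the
holomorphic curves $L_t$ and $Z_u-K$. Only the graph \eqref{graph} contributes.
There $\hat\eta=dz\wedge dw_1\wedge dw_2$. In the coordinates $(z,w,t)$ the
field $\xi$ is $(0,\delta G,\delta t)$ plus a field tangent to $Z_u$, and the
latter contributes nothing because $Z_u$ has real dimension two. Since $g$ and
$\psi_v$ are holomorphic in $z$,
\[
\iota_\xi\hat\eta\,|_{Z_u\cap K}=\det(\delta G,dG)\wedge dz
=\det(\delta g+\chi\psi_{\delta v},\psi_v)\,d\chi\wedge dz .
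\]
Integrate first over the circle $|z|=R$, on which $\chi$ is constant. By
\eqref{isotropic} and the definition of $p_i$,
\[
\oint_{|z|=R}\det(\delta g+\chi\psi_{\delta v},\psi_v)\,dz
=\sum\nolimits_iv_i\,\delta p_i .
\]
This does not depend on $R$, and $\int_0^\rho\chi'(R)\,dR=1$. The formula
follows. It shows that $da$ has type $(1,0)$. So $a$ is holomorphic, and then
so is $b_j=\partial a/\partial t_j$.
\end{proof}

\subsection{Definition of $\Phi$}

On $\tilde U'=U'\times\C^*$ put
\[
\Phi=\int_{\Gamma_u}\tau=q\,a .
\]
Let
\[
\varphi:\tilde U'\to\bigl(F^2H^3(\tilde X/\tilde X')\bigr)^\vee
\]
be the map over $\tilde X'$ whose value is the functional $\eta\mapsto a$,
$\nabla_{\partial/\partial t_j}\eta\mapsto b_j$. The isomorphism \eqref{DMiso}
sends $\partial/\partial q$ to $\eta$ and $\partial/\partial t_j$ to
$q\nabla_{\partial/\partial t_j}\eta$. So the covector corresponding to
$\varphi$ is
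\[
\varphi^*\Theta=a\,dq+q\sum\nolimits_jb_j\,dt_j ,
\]
and Proposition \ref{key} becomes
\begin{equation}\label{main}
d\Phi=q\sum\nolimits_iv_i\,dp_i+\varphi^*\Theta .
\end{equation}

\section{Hilbert scheme and Lagrangian image}

Write $d=d_p+d_{\tilde x'}$ for the decomposition of the exterior derivative on
$\tilde U'$ given by the coordinates $p$ and $\tilde x'=(t,q)$.

\begin{theorem}
i) The function $\Phi$ is holomorphic and homogeneous of degree one in $\tau$,
and $\tilde Y'\subseteq\tilde U'$ is the zero-scheme of
$d_{\tilde U'/\tilde X'}\Phi$.

ii) The map $\varphi$ is holomorphic, its restriction to the scheme $\tilde Y'$
is the normal function of $Y-rL$, and this restriction corresponds to
$d\Phi|_{\tilde Y'}$ under \eqref{DMiso}. On all of $\tilde U'$,
\[
\varphi^*\Theta=d_{\tilde x'}\Phi,\qquad
\varphi^*d\Theta=d_p\,d_{\tilde x'}\Phi .
\]

iii) As K\"ahler differentials on $\tilde Y'$, and hence also on
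$\tilde Y'_{\mathrm{red}}$ and on its smooth locus,
\[
\varphi^*\Theta=d\bigl(\Phi|_{\tilde Y'}\bigr),\qquad\varphi^*d\Theta=0 .
\]
Thus the image of the normal function is Lagrangian in the sense of \cite{C}.
\end{theorem}

\begin{proof}
i) Since $\Phi=qa$, the first assertion follows from Proposition \ref{key}. By
\eqref{main}, $\partial\Phi/\partial p_i=qv_i$. As $q$ is a unit, these
functions generate the ideal of $\tilde Y'$ by \eqref{ideal}.

ii) The components \eqref{periods} of $\varphi$ are holomorphic by Proposition
\ref{key}, and they restrict to those of the normal function by \S\ref{AJ}.
Reducing \eqref{main} modulo the $v_i$ identifies $d\Phi|_{\tilde Y'}$ with
$\varphi|_{\tilde Y'}$. The terms of \eqref{main} in $dt$ and $dq$ give
$\varphi^*\Theta=d_{\tilde x'}\Phi$, and applying $d$ gives the last formula.

iii) Pull \eqref{main} back to $\tilde Y'$, where $v=0$, and then apply $d$.
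\end{proof}

\begin{example}
The form $\sum v_i\,dp_i$ involves only a neighborhood of the curve, so it can
be compared with the local computation of \cite{K}. Let $n\ge2$, and glue two
charts by
\[
z'=z^{-1},\qquad w_1'=z^nw_1+\frac{\partial B}{\partial w_2}(z,w_2),\qquad
w_2'=z^{2-n}w_2 ,
\]
where $B$ is a polynomial divisible by $w_2^3$. For the rational curve $w=0$
take $\psi_i=(z^{-i},0)$, $1\le i\le n-1$. Regularity at $z=\infty$ says that
$g_2=\sum_{i=1}^{n-1}c_iz^{i-1}$, and that $-v_i$ is the coefficient of
$z^{-i}$ in $z^{-n}\frac{\partial B}{\partial w_2}(z,g_2)$. Also
$p_i=-2\pi\sqrt{-1}\,c_i$. Hence
\[
\sum\nolimits_iv_i\,dp_i=d\oint z^{-n}B\bigl(z,g_2(z)\bigr)\,dz .
\]
Up to a constant factor, the integral is the potential of \cite{K}, in the
residue form of \cite{F}.
\end{example}

\end{document}
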